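\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{On Common Solutions of the Calogero Equation\\ and an Arbitrary Algebraic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every Calogero equation $u_{xt}+uu_{xx}=R(u_x)$ with a nonzero polynomial $R$, the Hunter--Saxton equation included, we determine all analytic solutions which satisfy a second algebraic PDE, and all analytic solutions which are differentially algebraic.
\end{abstract}

\noindent\emph{Key words:} nonlinear PDEs; common solutions; differential constraints; differential transcendence

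\section{Introduction}

The Hunter--Saxton equation \cite{HS}
\begin{gather}
u_{xt}+uu_{xx}=-\tfrac12u_x^2 \label{hs}
\end{gather}
and the Gurevich--Zybin system \cite{GZ,P2}
\begin{gather}
u_t+uu_x=v,\qquad v_t+uv_x=0 \label{gz}
\end{gather}
are, up to scaling, two ways to give a meaning to the nonlocal Whitham-type equation of \cite{PP}. Sakovich \cite{S} found all their common solutions, which depend on one arbitrary function.

The system \eqref{gz} was later extended to the generalized Riemann equations $D^Mu=0$, where $D=\partial_t+u\partial_x$ \cite{GPPP}; see \cite{GTLF} for their relation to \eqref{hs}. Exact solutions of \eqref{hs} and its generalizations have also been obtained by adding a second equation which comes from a higher symmetry \cite{M2} or from differential invariants \cite{Sch}. In all these works, the second equation is of a form chosen in advance.

In the present paper, the second equation is arbitrary:
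\begin{gather}
P(x,t,u,u_x,u_t,\dots)=0, \label{P}
\end{gather}
where $P$ is any polynomial, of any differential order. The first equation is any Calogero equation \cite{C}
\begin{gather}
u_{xt}+uu_{xx}=R(u_x),\qquad R(w)=r_nw^n+\dots+r_0,\quad r_n\neq0. \label{cal}
\end{gather}
Its general solution, recalled in Section~\ref{s2}, contains two arbitrary functions, $\rho$ and $\psi$. We prove two results.

Firstly, we show in Section~\ref{s3} that a family of common solutions of \eqref{cal} and an equation \eqref{P} of order $k\ge2$ is of one of three kinds (Theorem~\ref{t1}). The function $\psi$ can be left arbitrary; or $\rho$ can be left arbitrary; or the solutions are differentially algebraic and depend on at most $2k$ constants. The bound $2k$ is attained. The second kind, of which \cite{S} is an example, occurs only for $R=-(w-w_1)(w-w_2)/N$ with a positive integer $N$.

Secondly, we find all differentially algebraic solutions of \eqref{cal} (Theorem~\ref{t2}). Unless $R$ is one of the quadratics just mentioned, $\rho$ has to satisfy a \emph{linear} ordinary differential equation. Its coefficients lie in $\C[s]$, $\C[e^{cs}]$ or $\C$, according to the type of the form $dw/R(w)$. Cubic polynomials $R$ behave differently from all the others: they admit an additional explicit family. The derivation occupies Sections~\ref{s4} and~\ref{s5}, and Section~\ref{s6} collects the result. We do not know of an earlier complete list of this kind.

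\section{The Calogero equation}\label{s2}

The equation \eqref{cal} was solved by Calogero \cite{C} and, in a simpler way, by Pavlov \cite{P1}. For $R=\mathrm{const}\cdot w^2$, Morozov \cite{M1} transformed it into an Euler--Poisson equation. The formula \eqref{gen} below is therefore known. We derive it in the parametrization which we need.

All solutions are holomorphic in a small domain of $\C^2$, so real analytic solutions are included. We shrink the domain whenever convenient. Put $w=u_x$, so that \eqref{cal} reads $Dw=R(w)$. The solutions with $u_{xx}\equiv0$ are
\begin{gather}
u=w(t)x+\psi(t),\qquad w'=R(w), \label{deg}
\end{gather}
and we call them degenerate.

For a nondegenerate solution we may assume that $u_{xx}R(w)\neq0$. Choose a nonconstant function $W(z)$, whose values cover those of $w$, and a function $f(z)\neq0$, such that
\begin{gather*}
W'=R(W),\qquad f'=Wf.
\end{gather*}
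Define $s(x,t)$ by $w=W(t-s)$. Then $Ds=0$ and $s_x\neq0$. From now on, $\partial_s$ and $\partial_t$ refer to the coordinates $(s,t)$, so that $\partial_t=D$. We have $x_t=u$ and $x_{st}=wx_s$, whence $x_s=\rho(s)f(t-s)$ and
\begin{gather}
x=\int_{s_0}^s\rho(\sigma)f(t-\sigma)\,d\sigma+\psi(t),\qquad u=x_t. \label{gen}
\end{gather}
Conversely, any $\rho\neq0$ and any $\psi$ give a nondegenerate solution. When the domain is shrunk, the base point $s_0$ is moved into it.

Put $m=x_s=-R(w)/u_{xx}$, so that $\partial_s=m\partial_x$. For $k\ge2$, consider the $2k+3$ quantities
\begin{gather}
t,\quad w,\quad x_j=\partial_t^jx\ \ (0\le j\le k+1),\quad m_j=\partial_s^jm\ \ (0\le j\le k-2). \label{jet}
\end{gather}
They are differentiated by the rules
\begin{gather}
\begin{aligned}
\partial_tw&=R(w),&\quad \partial_tx_j&=x_{j+1},&\quad \partial_tm_j&=\partial_s^j(wm),\\
\partial_sw&=-R(w),& \partial_sx_j&=m\,p_j(w),& \partial_sm_j&=m_{j+1}.
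\end{aligned}\label{rules}
\end{gather}
Here $p_0=1$ and $p_{j+1}=Rp_j'+wp_j$, so that $f^{(j)}=p_j(W)f$.

The quantities \eqref{jet} are rational functions of $x$, $t$ and the derivatives of $u$ of order at most $k$. Conversely, each such derivative is a polynomial in \eqref{jet} and $1/m$. This follows by induction from \eqref{rules}, starting with $u=x_1$, $u_x=w$, $u_t=x_2-x_1w$. Thus an equation \eqref{P} of order at most $k$, multiplied by a power of $m$, becomes a polynomial relation $\tilde P=0$ among \eqref{jet}.

By \eqref{gen}, the quantities \eqref{jet} can take any values with $mR(w)\neq0$. Hence \eqref{P} holds for all nondegenerate solutions if and only if $\tilde P$ is the zero polynomial. Otherwise we call \eqref{P} \emph{independent}.

A function of one or two variables is \emph{differentially algebraic}, or DA, if it generates, with all its derivatives, a field of finite transcendence degree over $\C$. The DA functions form a field closed under differentiation. By the above, $u(x,t)$ is DA if and only if $x(s,t)$ is DA. In that case $\psi$ and $\rho$ are DA, as we see by restricting $x$ to $s=s_0$ and $x_s$ to $t=\mathrm{const}$.

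We call $R$ \emph{exceptional} if $f$ is an exponential polynomial, that is, if $f$ satisfies a nontrivial linear ODE with constant coefficients. Such an $f$ is entire of finite order, and it is not a single exponential because $W$ is nonconstant. So it has a zero, of some order $N$. Substituting the resulting simple pole of $W$ into $W'=R(W)$, we get $n=2$ and
\begin{gather}
R=-\frac1N(w-w_1)(w-w_2). \label{exc}
\end{gather}
Conversely, \eqref{exc} gives $(\partial_z-w_1/N)(\partial_z-w_2/N)f^{1/N}=0$. Then $f$ is an exponential polynomial, and its minimal annihilator is $L(\partial_z)$ with
\begin{gather*}
L(\lambda)=\prod_{j=0}^N\Bigl(\lambda-\frac{jw_1+(N-j)w_2}{N}\Bigr).
\end{gather*}
In this case
\begin{gather}
\chi=L(\partial_t)x=L(\partial_t)\psi \label{chi}
\end{gather}
depends on $t$ only. (For $w_1=w_2=0$, this reflects the classical termination of the Laplace series of the Euler--Poisson equation.) Moreover, the integral in \eqref{gen} is then a finite sum of products of DA functions of $t$ with primitives of $\rho$ times exponential polynomials. So, for exceptional $R$, the solution is DA if and only if $\rho$ and $\psi$ are DA.

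\section{The second equation}\label{s3}

The idea of building compatible equations from the invariants of one family of characteristics belongs to Darboux's method \cite{G}; see \cite{K} for the general theory of differential constraints. We need a converse statement which covers all common solutions, the singular ones included.

Let \eqref{P} be independent and of order at most $k$, where $k\ge2$. Consider a holomorphic family $u(x,t;c_1,\dots,c_d)$ of nondegenerate common solutions, with linearly independent derivatives $\partial u/\partial c_i$. The value $d=0$ is allowed. Let $\cF$ be the field generated by the quantities \eqref{jet} of all orders, regarded as functions of $x$, $t$ and the parameters. The jets of $u$ have rank $d$ with respect to the parameters, so $\operatorname{trdeg}\cF\ge d+2$. Put
\begin{gather*}
\cF'=\C(t,w,m_0,\dots,m_{k-2}),\qquad \cF''=\C(t,w,x_0,\dots,x_{k+1}).
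\end{gather*}
By \eqref{rules}, $\partial_t\cF'\subset\cF'$ and $\partial_s\cF''\subset\cF''(m)$. There are three cases.

\emph{Case A: $x_0,\dots,x_{k+1}$ are algebraically independent over $\cF'$.} Then all coefficients of $\tilde P$, as a polynomial in the $x_j$, vanish on the family. They contain only $t$, $w=W(t-s)$ and the $s$-derivatives of $m=\rho f$. So they are ordinary differential equations for $\rho$, to be satisfied for all $t$, and they do not restrict $\psi$.

\emph{Case B: $m_0,\dots,m_{k-2}$ are algebraically independent over $\cF''$.} Let $I$ be the ideal of polynomials in $t,w,x_0,\dots,x_{k+1}$ which vanish on the family. It contains the coefficients of $\tilde P$ with respect to the $m_j$, so $I\neq0$. For $Q\in I$ we have
\begin{gather*}
0=\partial_sQ=-R(w)\,Q_w+m\,YQ,\qquad Y=\sum_jp_j(w)\frac{\partial}{\partial x_j}.
\end{gather*}
Since $m$ is transcendental over $\cF''$, the ideal $I$ is stable under $\partial/\partial w$ and $Y$. Taking commutators, we see that it is stable under all the fields $\sum_jp_j^{(i)}(w)\,\partial/\partial x_j$. By Taylor's formula, it is then stable under the constant fields $\sum_jp_j^{(i)}(0)\,\partial/\partial x_j$.

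A linear form $\sum_j\gamma_jx_j$ is killed by all these constant fields if and only if $\sum_j\gamma_jp_j=0$, that is, $\sum_j\gamma_jf^{(j)}=0$. Now, an ideal stable under the partial derivatives in some of the variables contains all coefficients of its elements with respect to those variables. If there were no nonzero form of the above kind, $I$ would contain a nonzero polynomial in $t$, which is impossible.

Hence $R$ is exceptional, $N\le k$, and the forms are spanned by $\chi_i=\partial_t^i\chi$ with $0\le i\le k-N$. Replace $x_{N+1},\dots,x_{k+1}$ by these $\chi_i$. Then all coefficients of $\tilde P$, as a polynomial in $w$, $x_0,\dots,x_N$ and the $m_j$, vanish on the family. They are ordinary differential equations for $\chi(t)$, and they do not restrict $\rho$.

\emph{Case C: neither of the above.} Then some $x_j$ with $j\le k+1$ is algebraic over $\cF'(x_0,\dots,x_{j-1})$. The algebraic closure of this field is therefore stable under $\partial_t$, and it contains all the $x_i$. Likewise, some $m_j$ with $j\le k-2$ is algebraic over $\cF''(m_0,\dots,m_{j-1})$. The algebraic closure of this field contains $m$, is stable under $\partial_s$, and contains all the $m_i$. So $\cF$ is algebraic over the field generated by \eqref{jet}. These $2k+3$ generators satisfy $\tilde P=0$, and thus $\operatorname{trdeg}\cF\le2k+2$.

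We have proved the following.

\begin{theorem}\label{t1}
Let \eqref{P} be independent and of order at most $k$, where $k\ge2$. Every $d$-parameter family of nondegenerate common solutions of \eqref{P} and \eqref{cal} has one of the following properties.
\begin{itemize}
\item[\rm(A)] The function $\rho$ solves the equations of Case A. Then \eqref{gen} is a common solution for this $\rho$ and every $\psi$.
\item[\rm(B)] $R$ is of the form \eqref{exc} with $N\le k$, and $\chi$ solves the equations of Case B. Then \eqref{gen} is a common solution for this $\psi$ and every $\rho$.
\item[\rm(C)] All members of the family are DA, and $d\le2k$.
\end{itemize}
\end{theorem}

The bound in (C) is attained for every $k$. For the Hunter--Saxton equation we have $f=z^2$, $\chi=D^2u$ and $\rho=u_x^4/(8u_{xx})$. Consider the equation $\partial_t^{k-2}\chi=\partial_s^{k-2}\rho$, which has order $k$. Both its sides must equal the same constant. So $\psi$ and $\rho$ are polynomials of degrees at most $k+1$ and $k-2$, with one linear relation between their coefficients. This gives $2k$ constants, and neither (A) nor (B) holds.

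\begin{corollary}\label{c1}
A nondegenerate solution \eqref{gen} satisfies some independent equation \eqref{P} if and only if either $\rho$ is DA, or $R$ is exceptional and $\psi$ is DA.
\end{corollary}

\begin{proof}
If $\rho$ is DA, then so is $m=\rho f$, and the $m_j$ are algebraically dependent. If $R$ is exceptional and $\psi$ is DA, then the $\chi_i$ are algebraically dependent. Either relation is an independent equation.

Conversely, apply Theorem~\ref{t1} with $d=0$. In case (A), fix a generic $t=t_1$. We get a nontrivial ODE for $\rho(s)f(t_1-s)$ with coefficients polynomial in $W(t_1-s)$, so $\rho$ is DA. In case (B), $\chi$ is DA, and so is $\psi$ by \eqref{chi}. In case (C), $\rho$ is DA by Section~\ref{s2}.
\end{proof}

\section{The equations of exact and exponential type}\label{s4}

It remains to describe the DA solutions. In this section and the next, $R$ is not exceptional. Following the division of autonomous ODEs used in \cite{Ro,NPT}, we say that $R$ is of \emph{exact type} if $1/R=Z'$ for some $Z\in\C(w)$. It is of \emph{exponential type} if $1/R=Z'/(cZ)$ for some $Z\in\C(w)$ and some constant $c\neq0$. Otherwise it is of \emph{general type}. Every $R$ with $n\le2$ is of one of the first two types.

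We begin with a reduction valid for all three types. Its starting point, a linear relation among parametric integrals, is familiar from work on the incomplete gamma function \cite{JRR,A}. It rests on Ostrowski's theorem \cite{O,Ko}. Let $E\subset E'$ be differential fields of characteristic zero with the same constants. If elements of $E'$ have derivatives in $E$ and are algebraically dependent over $E$, then a nontrivial linear combination of them, with constant coefficients, lies in $E$.

Let $\cS$ and $\cT$ be the fields of meromorphic functions of $s$ and of $t$, respectively. Put $\cB=\cS(w)$, where $w=W(t-s)$ is transcendental over $\cS$. This field is stable under $\partial_s$ and $\partial_t$, and its $\partial_s$-constants form the field $\cC=\cB\cap\cT$. Below, $f$ stands for $f(t-s)$.

Suppose that $x(s,t)$ is DA. Then the $x_j$ are algebraically dependent, and $\partial_sx_j=\rho p_j(w)f$. By Ostrowski's theorem, there are $a_j\in\cT$, not all zero, such that $h=f^{-1}\sum_j a_jx_j$ lies in $\cB\cT(f)$. This $h$ satisfies
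\begin{gather}
\partial_sh-wh=\rho\sum_ja_jp_j(w). \label{tel}
\end{gather}

We claim that \eqref{tel} has a solution with $h\in\cB$ and with $a_j\in\cC$ not all zero. If $f$ is algebraic over the compositum $\cB\cT$, replace $h$ by its normalized trace. Otherwise, replace $h$ by the constant term of its Laurent expansion in $f$. In both cases \eqref{tel} is preserved, and now $h\in\cB\cT$.

Next, the ring $\cB\otimes_{\cC}\cT$ has no proper nonzero $\partial_s$-stable ideal. Indeed, take a shortest nonzero element $\sum b_i\otimes t_i$ of such an ideal, with $b_1=1$. Its derivative is shorter and thus vanishes. So all $b_i\in\cC$, and the element is a unit. It follows that this ring embeds in $\cB\cT$. It also follows that $h$ lies in the ring, because the ideal of denominators of $h$ is $\partial_s$-stable by \eqref{tel}. Now apply a $\cC$-linear functional on $\cT$ which does not kill all the $a_j$. This proves the claim.

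On $\cS(w)$, let $\partial$ be the derivative in $s$ at fixed $w$, and let $\lambda=R(w)\,\partial/\partial w+w$. These operators commute, $p_j=\lambda^j1$, and \eqref{tel} reads
\begin{gather}
(\partial-\lambda)h=\rho\sum_ja_j\,\lambda^j1. \label{tel2}
\end{gather}
After shrinking the domain, the finite poles of $h$ are at points $w=\beta(s)$ with holomorphic $\beta$. We call a pole \emph{moving} if $\beta$ is nonconstant. If the right-hand side of \eqref{tel2} has no moving poles, then the most singular terms at a moving pole of $h$ must cancel, which gives
\begin{gather}
\beta'=-R(\beta). \label{beta}
\end{gather}

Now let $R$ be of exact or exponential type. Put, respectively,
\begin{gather*}
S=s,\quad\tau=S+Z(w),\qquad\text{or}\qquad S=e^{cs},\quad\tau=SZ(w).
\end{gather*}
Then $\tau\in\cC$. The field $\cB$ is finite over $\cS(\tau)$, so $\cC$ is finite over $\C(\tau)$.

The operators $\sum a_j\partial_t^j$ for which \eqref{tel} is solvable in $\cB$ form a left ideal of $\cC[\partial_t]$. We see this by writing \eqref{tel} as $\partial_s(hf)=\rho\sum a_j\partial_t^jf$ and applying $\partial_t$. The ideal is nonzero, so it has finite codimension over $\C(\tau)$. We may therefore assume that all $a_j\in\C[\tau]$.

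The right-hand side of \eqref{tel2} now has no moving poles. By \eqref{beta}, the function $\tau$ takes a constant value $\tau_0$ along each moving pole of $h$. Multiplying $h$ and the $a_j$ by powers of $\tau-\tau_0$, we remove these poles. Thus
\begin{gather*}
h=\sum_ih_i(s)\varphi_i(w),\qquad h_i\in\cS,\quad\varphi_i\in\C(w).
\end{gather*}

Let $\mathcal{A}=\C(S)[\partial]$, and suppose that no nonzero element of $\mathcal{A}$ kills $\rho$. The ring $\mathcal{A}$ is a principal ideal domain on both sides. So the left module generated by $\rho$ and the $h_i$ is the direct sum of a torsion module and a free module \cite[Chapter~3]{J}. Hence it has an $\mathcal{A}$-linear map $\pi$ to $\mathcal{A}$ with $\Lambda=\pi(\rho)\neq0$.

When expanded in a basis of $\C(w)$ over $\C$, the identity \eqref{tel2} is a system of $\mathcal{A}$-linear relations among $\rho$ and the $h_i$. It therefore remains true if $\rho$ and $h_i$ are replaced by $\Lambda y$ and $\pi(h_i)y$, for any function $y(s)$. This means that
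\begin{gather*}
g\,\Lambda y=\partial_s\Bigl(f\sum_i\varphi_i(w)\,\pi(h_i)y\Bigr),\qquad g=\sum_ja_j(\tau)f^{(j)}(t-s).
\end{gather*}
By Lagrange's identity, $y\,\Lambda^*g$ is then the $s$-derivative of a linear differential expression in $y$, where $\Lambda^*$ is the adjoint operator. Since $y$ is arbitrary, $\Lambda^*g=0$.

Clear the denominators in $\Lambda^*$, so that it becomes $\sum_iq_i(S)\partial_s^i$ with polynomials $q_i$. In the independent variables $s$ and $z=t-s$, we obtain
\begin{gather*}
\sum_{i,j}(-1)^iq_i(S)\,a_j(\tau)\,f^{(i+j)}(z)=0.
\end{gather*}
The left-hand side is a polynomial in $S$. Up to a nonzero factor, its top coefficient is $\hat q(-\partial_z)\hat a(\partial_z)f$, where the nonzero polynomials $\hat q$ and $\hat a$ collect the top coefficients of the $q_i$ and of the $a_j$. So $f$ is an exponential polynomial, contrary to our assumption. Consequently,
\begin{gather}
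\text{$\rho$ satisfies a nontrivial linear ODE with coefficients in $\C[S]$.} \label{hol}
\end{gather}

Conversely, let \eqref{hol} hold, and put $T=t$ or $T=e^{ct}$, respectively. Then $w$ is algebraic over $\C(S,T)$. So the integrand $\rho f\,ds/dS$ is D-finite: its derivatives in $S$ and $T$ span a finite-dimensional space over $\C(S,T)$.

The Hadamard product of D-finite power series is D-finite \cite{L}. After a shift of the origin, integration in $S$ is the Hadamard product with the D-finite series $\sum S^iT^j/(i+1)$, followed by multiplication by $S$. Hence the integral in \eqref{gen} is D-finite in $S$ and $T$. The solution is therefore DA whenever $\psi$ is DA.

\section{The equations of general type}\label{s5}

Let $R$ be of general type, so that $n\ge3$. Algebraic relations among solutions of \eqref{beta} were studied in \cite{Ro,HI,NPT}. The next lemma is an explicit form, for our case, of a result of these works, and we include its short proof.

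\begin{lemma}\label{l1}
There is a polynomial $\Phi$ with $1\le\deg\Phi\le n-2$ such that any two algebraically dependent nonconstant solutions of \eqref{beta} satisfy $\Phi(\beta_1)=\Phi(\beta_2)$.
\end{lemma}

\begin{proof}
The form $dw/R$ is regular at infinity. Its residues $\epsilon_i$ at the roots $w_i$ of $R$ have sum zero, and they are not all zero, because $R$ is not of exact type. Choose a $\mathbb{Q}$-linear map $\ell\colon\C\to\mathbb{Q}$ such that the numbers $\ell(\epsilon_i)$ are integers, not all zero. Put
\begin{gather*}
U=\prod_i(w-w_i)^{\ell(\epsilon_i)},\qquad\Phi=RU'/U.
\end{gather*}
Then $\Phi$ is a nonzero polynomial of degree at most $n-2$. It is nonconstant, because $R$ is not of exponential type.

On the smooth projective curve with function field $\C(\beta_1,\beta_2)$, we have $d\beta_1/R(\beta_1)=d\beta_2/R(\beta_2)$. At each point, the order of $U(\beta_j)$ is $\ell$ of the residue of this form. So $U(\beta_1)/U(\beta_2)$ has no zeros or poles and is constant. Its logarithmic derivative gives the assertion.
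\end{proof}

It follows that $\cC=\C$. Indeed, suppose that an element $\tau(s,w)$ of $\cC$ depends on $w$. Then $\tau(s_1,W(t-s_1))=\tau(s_2,W(t-s_2))$ is a nontrivial algebraic relation for generic $s_1$ and $s_2$. Lemma~\ref{l1}, with $-t$ as the independent variable, makes $\Phi(W)$ constant, which is false. Thus the right-hand side of \eqref{tel2} is $\rho A(\lambda)1$, where $A\neq0$ has constant coefficients.

The moving poles can no longer be removed by multiplication, so we subtract them. For a nonconstant solution $\beta$ of \eqref{beta}, choose $f_\beta\neq0$ with $f_\beta'=-\beta f_\beta$, and put
\begin{gather*}
G_\beta=\frac{R(\beta)}{f_\beta},\qquad K_\beta=\frac{G_\beta}{w-\beta}.
\end{gather*}
Since $G_\beta'=(\beta-R'(\beta))G_\beta$, we find that
\begin{gather}
(\partial-\lambda)K_\beta=G_\beta\Bigl(\frac{R(w)-R(\beta)-R'(\beta)(w-\beta)}{(w-\beta)^2}-1\Bigr)=:\sum_{l=0}^{n-2}E_{\beta,l}\,w^l. \label{ker}
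\end{gather}
(This is an analogue of the classical interchange of argument and parameter for Abelian integrals.) For $l\ge2$, the ratio $E_{\beta,l}/G_\beta$ is a polynomial in $\beta$ with leading term $(n-1-l)r_n\beta^{n-2-l}$.

If $h$ has a pole of order $\mu$ at $\beta$, then by \eqref{tel2} its leading coefficient $y$ satisfies $y'=(\beta-\mu R'(\beta))y$. The same is true of $\partial^{\mu-1}K_\beta$, whose pole has order exactly $\mu$. Subtracting constant multiples of these functions, we obtain
\begin{gather*}
h=\tilde h+\sum_jb_j(\partial)K_{\beta_j},\qquad\tilde h\in\cS\otimes\C(w).
\end{gather*}
Here the $\beta_j$ are distinct, the $b_j$ are nonzero polynomials with constant coefficients, and the sum may be empty. Hence
\begin{gather}
(\partial-\lambda)\tilde h=\rho\,A(\lambda)1-\sum_{j,l}b_j(\partial)E_{\beta_j,l}\,w^l. \label{red}
\end{gather}

Regard $\C(w)$ as a module over $\C[\lambda]$. We have $\lambda1=w$, and $\lambda$ raises the degree of any nonconstant polynomial by exactly $n-1$. So the elements $w^l$ with $l\in\{0,2,3,\dots,n-2\}$ are linearly independent over $\C[\lambda]$.

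Let $V$ be a finitely generated submodule which contains these elements and satisfies $\tilde h\in\cS\otimes V$. Take dual functionals over $\C(\lambda)$ and clear their denominators on $V$. We get $\C[\lambda]$-linear maps $\pi_l\colon V\to\C[\lambda]$ with $\pi_l(w^{l'})=q(\lambda)\delta_{ll'}$ for $l$ and $l'$ in the above set, where $q\neq0$.

The map $y\otimes\varphi\mapsto\pi_l(\varphi)(\partial)\,y$ kills the left-hand side of \eqref{red}. After absorbing $q$ into $A$ and the $b_j$, we therefore have
\begin{gather}
A(\partial)\rho=\sum_jb_j(\partial)\bigl(E_{\beta_j,0}+E_{\beta_j,1}'\bigr), \label{r0}\\
\sum_jb_j(\partial)E_{\beta_j,l}=0,\qquad l=2,\dots,n-2. \label{rl}
\end{gather}
For $n=3$ there are no conditions \eqref{rl}. For $n\ge4$ they leave no room for moving poles.

\begin{lemma}\label{l2}
If $n\ge4$, the relations \eqref{rl} cannot hold with a nonempty sum.
\end{lemma}

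\begin{proof}
Put $\nu=n-1\ge3$ and $\zeta(w)=\int_\infty^wdw/R$. Near $w=\infty$, the map $\zeta$ is a $\nu$-sheeted cyclic covering of a disc. Its deck transformations have the form $w\mapsto\omega w+O(1)$ with $\omega^\nu=1$. A solution of \eqref{beta} which is near infinity at $s=s_1$ reaches infinity at $s=s_1+\zeta(\beta(s_1))$. There $f_\beta$ has a finite nonzero limit, because $w\,dw/R$ is regular at infinity.

Suppose that the sum in \eqref{rl} has $r\ge1$ terms. The functions $\beta_j$ and $f_{\beta_j}$ form a trajectory of a polynomial vector field in $\C^r\times(\C^*)^r$. Let $X$ be its Zariski closure, which is irreducible and invariant under the flow. The left-hand sides of \eqref{rl} are polynomials in $\beta_j$ and $1/f_{\beta_j}$. So \eqref{rl} holds along \emph{every} trajectory in $X$.

Since infinity is reached in finite complex time, we can continue our trajectory along a path up to a first point $s_*$ where some of the $\beta_j$ become infinite. Let $J_0$ be the set of their indices, with $1\in J_0$. The other $\beta_j$ are holomorphic near $s_*$. Choose $s_1$ on the path, close to $s_*$, at which the trajectory passes through a smooth point of $X$. Let $J$ be the set of those $j\in J_0$ for which $\zeta(\beta_j)=\zeta(\beta_1)$ identically on $X$ near this point.

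For $j\in J$ we have $\beta_j=\sigma_j(\beta_1)$ on this piece of $X$. Here the $\sigma_j$ are distinct deck transformations, with distinct multipliers $\omega_j$. The projection of $X$ to the plane $(\beta_1,\beta_j)$ is thus a curve, so $\beta_1$ and $\beta_j$ are algebraically dependent. Lemma~\ref{l1} gives $\Phi\circ\sigma_j=\Phi$, whence $\omega_j^{\deg\Phi}=1$. Since $1\le\deg\Phi<\nu$ and $\nu\ge3$, we get
\begin{gather}
|J|\le\gcd(\deg\Phi,\nu)\le\nu-2. \label{cnt}
\end{gather}

Now move the point slightly within $X$, so that $\zeta(\beta_j)\neq\zeta(\beta_1)$ for all $j\in J_0\setminus J$. Follow the new trajectory to the point $s_{**}$ where $\beta_1$ becomes infinite, avoiding the singularities of the $\beta_j$ with $j\in J_0\setminus J$. Only the terms of \eqref{rl} with $j\in J$ are singular at $s_{**}$. For them,
\begin{gather*}
\beta_j\sim\omega_j\beta_1,\qquad\beta_1\sim\mathrm{const}\cdot(s_{**}-s)^{-1/\nu},\qquad E_{\beta_j,l}\sim\frac{(n-1-l)r_n^2}{f_{\beta_j}(s_{**})}\,\beta_j^{2n-2-l},
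\end{gather*}
and these Puiseux expansions may be differentiated termwise.

Let $\mu$ be the largest degree of the $b_j$ with $j\in J$. Let $\gamma_j$ be the coefficient of $\partial^\mu$ in $b_j(\partial)$, divided by $f_{\beta_j}(s_{**})$. The most singular terms in \eqref{rl} give
\begin{gather*}
\sum_{j\in J}\gamma_j\,\omega_j^{2n-2-l}=0,\qquad l=2,\dots,n-2.
\end{gather*}
These are $\nu-2$ consecutive powers. By \eqref{cnt} and the Vandermonde determinant, all $\gamma_j$ vanish. This contradicts the choice of $\mu$.
\end{proof}

For $n\ge4$, therefore, \eqref{r0} reduces to $A(\partial)\rho=0$. For $n=3$, we have $E_{\beta,0}=(2r_3\beta+r_2-1)G_\beta$ and $E_{\beta,1}=r_3G_\beta$, so \eqref{r0} becomes
\begin{gather}
A(\partial)\rho=\sum_jb_j(\partial)\kappa_{\beta_j},\qquad\kappa_\beta=\frac{R(\beta)}{f_\beta}\Bigl(r_3\bigl(3\beta-R'(\beta)\bigr)+r_2-1\Bigr). \label{cub}
\end{gather}

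These conditions are also sufficient. Denote the integral in \eqref{gen} by $\mathcal{I}[\rho]$. Integration by parts gives
\begin{gather}
\mathcal{I}[y']=\partial_t\mathcal{I}[y]+y(s)f(t-s)-y(s_0)f(t-s_0). \label{parts}
\end{gather}
For $n=3$, the identity \eqref{ker} gives
\begin{gather}
\kappa_\beta(s)f(t-s)=\partial_s\Bigl[G_\beta\Bigl(\frac1{w-\beta}+r_3\Bigr)f(t-s)\Bigr], \label{prim}
\end{gather}
so $\mathcal{I}[\kappa_\beta]$ is DA. If $\rho$ satisfies $A(\partial)\rho=0$ or \eqref{cub}, then $\rho$ is DA, and \eqref{parts} shows that $A(\partial_t)\mathcal{I}[\rho]$ is DA. Since $\partial_s\mathcal{I}[\rho]=\rho f$ is DA too, so is $\mathcal{I}[\rho]$.

\section{Discussion}\label{s6}

Together, Sections~\ref{s2}, \ref{s4} and~\ref{s5} prove the following.

\begin{theorem}\label{t2}
A nondegenerate solution \eqref{gen} of the Calogero equation \eqref{cal} is differentially algebraic if and only if, locally, $\psi$ is differentially algebraic and $\rho$ satisfies the corresponding condition below.
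\begin{itemize}
\item[\rm(i)] $R$ is of the form \eqref{exc}: $\rho$ is differentially algebraic.
\item[\rm(ii)] $R$ is of exact type and not of the form \eqref{exc}: $\rho$ satisfies a nontrivial linear ODE with coefficients in $\C[s]$.
\item[\rm(iii)] $R$ is of exponential type and not of the form \eqref{exc}: $\rho$ satisfies a nontrivial linear ODE with coefficients in $\C[e^{cs}]$.
\item[\rm(iv)] $R$ is of general type and $n\ge4$: $\rho$ is an exponential polynomial.
\item[\rm(v)] $R$ is of general type and $n=3$: $\rho$ satisfies \eqref{cub} for some polynomials $A\neq0$ and $b_j$ with constant coefficients and some nonconstant solutions $\beta_j$ of \eqref{beta}.
\end{itemize}
\end{theorem}

The degenerate solutions \eqref{deg} present no difficulty. They all satisfy the independent equation $u_{xx}=0$, and they are DA exactly when $\psi$ is. For a given $P$, they are found by substituting \eqref{deg} into \eqref{P} and collecting the powers of $x$.

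The result of \cite{S} is the simplest instance of case (B) of Theorem~\ref{t1}. The equation $D^Mu=0$ is $\partial_t^{M+1}x=0$, and by \eqref{gen} this requires $f^{(M+1)}=0$. So it shares nondegenerate solutions with \eqref{cal} if and only if $R=-w^2/N$ with an integer $N$ between $1$ and $M$. These solutions are \eqref{gen} with an arbitrary $\rho$ and a polynomial $\psi$ of degree at most $M$. For $M=N=2$, we recover the condition $\psi'''=0$ of \cite{S}. Theorem~\ref{t1} shows that no algebraic equation can play this role for any $R$ other than \eqref{exc}.

For the generalized Hunter--Saxton equation, $R=-w^2/p$ and $f=z^p$, so \eqref{gen} is an incomplete Euler transform of $\rho$. If $p$ is not a positive integer, Theorem~\ref{t2} says that this transform is DA only when $\rho$ is D-finite. For example, $\rho=\tan s$ is DA, but it is not D-finite because it has infinitely many poles. It gives DA solutions of the Hunter--Saxton equation, where $p=2$. It gives no DA solution, whatever $\psi$ is, of the inviscid Proudman--Johnson equation, where $p=-1$.

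The family (v) is strictly larger than the analogue of (iv). Near a point where $\beta$ becomes infinite, $\kappa_\beta$ grows like $\beta^5$, so it is not an exponential polynomial. Nevertheless, by \eqref{prim}, the choice $\rho=\kappa_\beta$ gives the solution
\begin{gather*}
x=\frac{R(\beta(s))}{f_\beta(s)}\Bigl(\frac1{W(t-s)-\beta(s)}+r_3\Bigr)f(t-s)+\psi(t),\qquad u=x_t,
\end{gather*}
in which no quadrature remains. This applies, for instance, to $u_{xt}+uu_{xx}=u_x^3-u_x^2$.

Our results concern local analytic solutions and polynomial $R$ and $P$. For a given $P$, the families (A) and (B) are found by expanding $\tilde P$. For the families (C), we have bounded the number of constants and listed every solution which can occur in them, but we have not given a procedure which selects from this list the solutions of a prescribed equation \eqref{P}.

\end{document}
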